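\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cs}{{\rm CS}}
\newcommand{\de}{\partial}
\newcommand{\heta}{\hat\eta}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sln}{\operatorname{sln}}

\begin{document}
\title[Integral invariants without hidden faces]
{Integral Invariants of 3-Manifolds\\ without Hidden Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bott and Cattaneo on
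configuration space integrals of rational homology 3-spheres.
One vanishing lemma, valid for every graph, replaces the case analysis
of the hidden faces. It also shows that the framing correction, and the
self-linking correction for knots, are zero beyond the $\Theta$-graph.
\end{abstract}
\maketitle

\section{Introduction}
In 1997 Bott and Cattaneo \cite{BC}, building on the work of Axelrod and
Singer \cite{AS} and of Kontsevich \cite{K1}, attached to each connected
trivalent graph cocycle $\Gamma$ an integral $A_\Gamma(M)$ over a
configuration space of a rational homology 3-sphere $M$. The integral
involves a metric, a connection and further choices. Their main theorem
says that, for a universal constant $\phi(\Gamma)$, the sum
\begin{equation}
I_\Gamma(M,f)=A_\Gamma(M)+\phi(\Gamma)\,\cs(M,f)
\label{defI}
\end{equation}
depends only on $M$ and on a framing $f$. Here $\cs$ is the Chern--Simons
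integral of the connection. They also show that $\phi(\Theta)=1/4$ and
that $\phi$ vanishes in even order.

The aim of this note is to prove these statements by a simpler argument,
which gives the constant in every order:
\begin{equation}
\phi(\Gamma)=\tfrac14\,(\text{coefficient of $\Theta$ in $\Gamma$}).
\label{phi}
\end{equation}

As always, the variation of $A_\Gamma$ is computed by Stokes' theorem.
The difficulty lies in the hidden faces of the configuration space, where
three or more points collide. In \cite{BC} these are sorted according to
whether they contain an auxiliary point, and according to the number of
edges that leave them. A degree count and a lemma on characteristic forms
dispose of some. Kontsevich's involution, applied in two subcases,
disposes of others. The collapse of the whole graph survives and defines
$\phi(\Gamma)$, and two more arguments treat even order and the graph
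$\Theta$. The treatments of Kontsevich's version of the invariants by
Kuperberg and Thurston \cite{KT} and by Lescop \cite{L} likewise
separate degenerate faces, faces that cancel by an involution, and an
anomalous face.

We shall see that no sorting is needed: {\em every hidden face
contributes zero, whatever the graph}. Write
$\bbR^3=\bbC\times\bbR$ and integrate first over the complex coordinates
of the colliding points, keeping their heights fixed. After tangent
vectors are multiplied by $\sqrt{-1}$, all terms containing the
differential of a height become equivariantly exact. The result is
therefore a form of degree zero in the heights. For $q$ points the
heights range over a space of dimension $q-2$, so only $q=2$ can
contribute. We use none of the lemmas of \cite{BC}. The only substantial
result we import is the compactification of configuration spaces, which
is already needed to define $A_\Gamma$.

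The ingredients of this argument have antecedents. The use of the complex
structure to trade $d\arg$ for $d\log|\cdot|$ comes from Kontsevich's
vanishing lemma in the plane \cite[\S6.6]{K2}. Related non-equivariant
vanishing theorems were proved with Schwinger parameters by Wang and
Williams \cite{WW} and by Balduf and Gaiotto \cite{BG}, and the splitting
$\bbC\times\bbR$ was applied to Chern--Simons theory by Gwilliam and
Williams \cite{GW}. The closest result is due to Khoroshkin and
Willwacher \cite{KW}. By localization with respect to a circle action,
they prove that a generating series of equivariant graph integrals is
gauge equivalent to a sum of two-vertex graphs, and \eqref{phi} can
presumably be extracted from their work. What appears to be new here is
that the integrals vanish one graph at a time, for an elementary reason.

Formula \eqref{phi} is the counterpart, in the present setting, of a
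conjecture in \cite{KT}. The same lemma proves the theorem of \cite{BC} on
knots, and shows that the self-linking correction introduced by Bott and
Taubes \cite{BT} is zero in every order greater than one. This was known
in even order and in orders 3 and 5 (see \cite{P2}). An announcement of
the general case by Yang is reported in \cite{P1}, but the later survey
\cite{V} lists it as a conjecture.

Section \ref{sec-cf} contains the vanishing lemma. In section
\ref{sec-inv} we recall the construction and treat the $\Theta$-graph,
and in section \ref{sec-hi} we finish the proof of the main theorem.
Section \ref{sec-knots}, on knots, is not needed for that proof.

\section{Characteristic forms of configuration bundles}
\label{sec-cf}
Let $E\to B$ be an oriented Euclidean vector bundle of rank 3 with a metric
connection. In a local oriented orthonormal frame we regard the connection
form $\theta$ as $\bbR^3$-valued, so that the covariant derivative and the
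curvature are
\[
Dx=dx-\theta\times x,\qquad F=d\theta-\tfrac12\,\theta\times\theta.
\]
The first Pontrjagin form is $p_1=F\cdot F/4\pi^2$. Let
$\omega=\frac12\,x\cdot(dx\times dx)$ be the area form of the unit sphere.
The angular form $\eta$ of \cite{AS,BC} is the 2-form on the sphere bundle
$S(E)$ given by
\begin{equation}
4\pi\eta=\tfrac12\,x\cdot(Dx\times Dx)+F\cdot x=\omega+d(\theta\cdot x).
\label{eta}
\end{equation}
The two expressions agree because, for $|x|=1$,
\[
\tfrac12\,x\cdot(Dx\times Dx)
=\omega-\theta\cdot dx+\tfrac12\,x\cdot(\theta\times\theta).
\]
The first shows that $\eta$ is independent of the frame, and the second
that it is closed. It is odd under the antipodal map.

For $1\le m\le q$, let $Q_q^m$ be the space of distinct points
$\bx_1,\dots,\bx_q\in\bbR^3$, the first $m$ of which lie in increasing
order on the vertical axis, modulo vertical translations and positive
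dilations. Thus $Q_q=Q_q^1$ is just the space of $q$ distinct points modulo
all translations and positive dilations. The case $m>1$ will be used only
for knots.

An {\em edge} is an ordered pair $e=(ij)$ with $i\ne j$. It defines the map
\[
u_e=\frac{\bx_j-\bx_i}{|\bx_j-\bx_i|}:Q_q^m\to S^2.
\]
We put $\omega_e=u_e^*\omega$ and write $z_e$ for the vertical component of
$u_e$. The space $Q_q^m$ is the interior of a compact manifold with corners
to which all the $u_e$ extend smoothly \cite{AS,BT}. In particular,
products of the $\omega_e$ are absolutely integrable. The integral of an
inhomogeneous form means that of its top-degree part.

\begin{Lem}
Let $G$ be any finite list of edges, repetitions allowed. If $q\ge3$, then
for every $t\in\bbR$
\[
\int_{Q_q^m}\ \prod_{e\in G}(\omega_e+t\,z_e)=0.
\]
\label{lem-van}
\end{Lem}
\begin{proof}
Write $\bx_i=(w_i,h_i)\in\bbC\times\bbR$, and normalize the heights by
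$h_1=0$ and $\sum h_i^2=1$. Up to a null set, $Q_q^m=W\times H$, where
$W=\bbC^{q-m}$ and $H$ is an open subset of $S^{q-2}$ on which the heights
are distinct. An edge between two points of the axis gives a constant
factor, which we discard. For any other edge $e=(ij)$, put
\[
w_j-w_i=w_e=\exp(\rho_e+\sqrt{-1}\,\varphi_e),\qquad
\ell_e=\log|h_j-h_i|.
\]
Then $\omega_e=d\varphi_e\,dz_e$, and locally on $H$ the function $z_e$
depends only on $\rho_e-\ell_e$.

We first arrange compact supports. If some component of the graph $G$ on
$\{1,\dots,q\}$ has no vertex among $1,\dots,m$, its horizontal
translations fix every $u_e$, and the integrand has no top-degree part.
So we may assume that the linear forms $w_e$ span the dual of $W$. Choose
smooth functions $\psi(z)$ that vanish near $0$, with $\psi\to z$ and
$\psi'\to1$ boundedly for $0<|z|\le1$, and put $\psi_e=\psi(z_e)$. By
dominated convergence we may replace $\omega_e+tz_e$ by
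\[
\alpha_e=\psi'(z_e)\,\omega_e+t\,\psi_e=d\varphi_e\,d\psi_e+t\,\psi_e.
\]
For fixed heights, $\psi_e$ is a smooth, compactly supported function of
$w_e$. Hence the products below, which have one factor for each edge, have
compact support along $W$.

Let $\cJ$ be the automorphism of the algebra of forms on $W\times H$
obtained by multiplying tangent vectors to $W$ by $\sqrt{-1}$. It fixes
functions, forms on $H$ and forms of top degree along $W$, and it sends
$d\varphi_e$ to $d\rho_e$ and $d\rho_e$ to $-d\varphi_e$. Write
$d\psi_e=\gamma_e\,(d\rho_e-d\ell_e)$, so that the differential along $W$
is $d_W\psi_e=\gamma_e\,d\rho_e$. Then
\begin{equation}
\cJ\alpha_e=\beta_e-d_W\psi_e\,d\ell_e,\qquad\text{where}\quad
\beta_e=d\varphi_e\,d_W\psi_e+t\,\psi_e.
\label{Jalpha}
\end{equation}
These forms are smooth across $w_e=0$, since $\beta_e$ is the part of
$\alpha_e$ without differentials of heights.

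Let $X$ generate the rotation of $W$ by unit complex numbers, and put
$d_t=d_W-t\,\iota_X$. We have $\iota_Xd\varphi_e=1$ and
$\iota_Xd_W\psi_e=0$. So $\beta_e$ and $\cJ\alpha_e$ are $d_t$-closed, and
by \eqref{Jalpha} their difference is $d_t(\psi_e\,d\ell_e)$. Exchanging
the factors one at a time, we find
\[
\prod_e\beta_e-\prod_e\cJ\alpha_e=d_t\nu,\qquad
\nu=\sum_e\psi_e\,d\ell_e\prod_{e'<e}\beta_{e'}\prod_{e'>e}\cJ\alpha_{e'}.
\]
Now $\int_Wd_W\nu=0$ by Stokes' theorem, and $\iota_X\nu$ has no part of
top degree along $W$. Therefore
\[
\int_W\prod_e\alpha_e=\int_W\prod_e\cJ\alpha_e=\int_W\prod_e\beta_e.
\]
The last expression is a form of degree zero on $H$. Since
$\dim H=q-2>0$, its integral over $H$ is zero.
\end{proof}

Let $\pi:Q_q(E)\to B$ be the bundle with fiber $Q_q$ associated to $E$, and
let $\eta_e$ be the pullback of $\eta$ by $u_e:Q_q(E)\to S(E)$. Notice that
$Q_2(E)=S(E)$.

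\begin{Prop}
If $q\ge3$, then $\pi_*\prod_{e\in G}\eta_e=0$ for every $G$. If $q=2$,
then
\begin{equation}
\pi_*1=0,\qquad\pi_*\eta=1,\qquad\pi_*\eta^2=0,\qquad
\pi_*\eta^3=\tfrac14\,p_1.
\label{table}
\end{equation}
\label{prop-push}
\end{Prop}
\begin{proof}
Choose a frame in which $\theta$ vanishes at a given point of $B$. Over
that point $4\pi\eta_e=\omega_e+F\cdot u_e$. The components of $F$ commute,
so $\pi_*\prod(4\pi\eta_e)=P(F)$, where $P$ is the polynomial
\[
P(\xi)=\int_{Q_q}\prod_e(\omega_e+\xi\cdot u_e),\qquad\xi\in\bbR^3.
\]
This polynomial is invariant under rotations. For $q\ge3$ it vanishes on
the vertical axis by Lemma \ref{lem-van}, and hence everywhere. For $q=2$
and $k$ copies of the edge $(12)$, it is
$k\int_{S^2}(\xi\cdot x)^{k-1}\omega$. For $k=0,1,2,3$ this gives $0$,
$4\pi$, $0$ and $4\pi|\xi|^2$.
\end{proof}

\section{The simplest invariant}
\label{sec-inv}
Henceforth $M$ is an oriented rational homology 3-sphere, and $I=[0,1]$
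has coordinate $\tau$.

\subsection{The compactification}
We use the following properties of the compactified configuration space
$C_n(M)$, constructed in \cite{AS} after \cite{FM}.
\begin{enumerate}
\item $C_n(M)$ is a compact manifold with corners, whose interior is the
space of $n$ distinct labeled points. The projections $\pi_i$ to $M$ and
$\pi_{ij}$ to $C_2(M)$ are smooth. The space $C_2(M)$ is $M\times M$ blown
up along the diagonal, and $\de C_2(M)=S(TM)$.
\item The faces $\de_S$ of codimension one correspond to the sets $S$ of
$q\ge2$ labels. The interior of $\de_S$ is a bundle over the space of
$n-q+1$ distinct points. It is the pullback of $Q_q(TM)$ by the map
recording the point of collision.
\item On $\de_S$, the map $\pi_{ij}$ is $u_{ij}$ if $i,j\in S$, and
otherwise factors through the base.
\end{enumerate}
We orient $C_n(M)$ as a product, in the order of the labels. Suppose that
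$i<j$ and that $k$ points precede $j$. Near $\de_{ij}$ write $x_j=x_i+ru$,
so that $d^3x_j=r^2dr\,\omega$. Moving $dr$ to the front gives $(-1)^k$,
and the outward normal is $-\de/\de r$. Hence, as oriented manifolds,
\begin{equation}
\de_{ij}=(-1)^{k+1}\,(\text{base})\times S^2\qquad\text{locally.}
\label{orient}
\end{equation}

\subsection{The form on $C_2(M)$}
The {\em data} of \cite{BC} are a metric on $M$, a metric connection
$\theta$, a 3-form $v$ with $\int_Mv=1$, and a 2-form $\heta$ on $C_2(M)$
such that
\begin{equation}
d\heta=v_2-v_1,\qquad T^*\heta=-\heta,\qquad\iota_\de^*\heta=-\eta.
\label{propheta}
\end{equation}
Here $v_i=\pi_i^*v$, the map $T$ exchanges the two points, and $\iota_\de$
is the inclusion of the boundary.

\begin{Prop}
For any metric, metric connection and $v$, there is such a form $\heta$.

Moreover, let two sets of data be placed at $\tau=0,1$. Extend their
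metrics and connections arbitrarily to a metric and a metric connection on
the bundle $I\times TM\to I\times M$. Then the forms $v$ extend to a closed
form on $I\times M$, and the forms $\heta$ extend to a solution of
\eqref{propheta} on $I\times C_2(M)$.
\label{prop-heta}
\end{Prop}
\begin{proof}
The real cohomology of $(C_2(M),\de C_2(M))$ is that of $M\times M$
relative to the diagonal. By the exact sequence of this pair, it vanishes
in degree 2 and is spanned by $v_2-v_1$ in degree 3.

Extend $-\eta$ to any 2-form $\beta$ on $C_2(M)$. Then
$\lambda=v_2-v_1-d\beta$ is closed and restricts to zero on the boundary.
By \eqref{orient}, $\int\lambda\,v_1=-1+1=0$, whereas
$\int(v_2-v_1)\,v_1=-1$. So $\lambda=d\alpha$ with $\iota_\de^*\alpha=0$,
and we take for $\heta$ the $T$-odd part of $\beta+\alpha$.

For the second statement, write the two 3-forms as $v'$ and $v'+d\kappa$,
and take $v=v'+d(\tau\kappa)$. Repeat the argument on $I\times C_2(M)$,
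with $\beta$ now prescribed on the whole boundary. The class of $\lambda$
lies in the third relative cohomology group of $I\times C_2(M)$, which is
$H^2(C_2(M),\de C_2(M))=0$.
\end{proof}

We call such an extension an {\em interpolation}. With or without the
factor $I$, we put
\[
\heta_{ij}=\pi_{ij}^*\heta,\qquad
\heta_{ijk}=\heta_{ij}+\heta_{jk}+\heta_{ki}.
\]
By \eqref{propheta}, $\heta_{ijk}$ is closed and alternating in its indices.

\subsection{The simplest invariant}
Label the points of $C_3(M)$ by $0,1,2$, and set
\[
A_\Theta(M)=\int_{C_3(M)}v_0\,\heta_{120}^3.
\]
An oriented framing $f$ of $M$, made orthonormal by the Gram--Schmidt
process, defines the Chern--Simons integral
\[
\cs(M,f)=-\frac1{8\pi^2}\int_Mf^*\Tr\Bigl(\theta\,d\theta+\frac23\,\theta^3\Bigr),
\]
where $\theta$ is viewed as a matrix. The differential of the Chern--Simons
form is $p_1$. So for an interpolation, and any homotopy of framings,
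\begin{equation}
\Delta\cs=\int_{I\times M}p_1,
\label{dcs}
\end{equation}
where $\Delta$ denotes the value at $\tau=1$ minus the value at $\tau=0$.

\begin{Thm}[Bott and Cattaneo]
The number
\[
I_\Theta(M,f)=A_\Theta(M)+\tfrac14\,\cs(M,f)
\]
is independent of the data, and depends only on the homotopy class of $f$.
\label{thm-Theta}
\end{Thm}

\begin{Rem}
In \cite{BC} one may also add $d\beta$ to $\heta_{120}$, with $\beta$
vanishing on $\de C_3(M)$. By Stokes' theorem this leaves $A_\Theta$
unchanged.
\end{Rem}

\subsection{Proof of Thm.\ \ref{thm-Theta}}
Fix an interpolation. The next lemma will serve for all graphs. The points
of $C_{n+1}(M)$ are labeled $0,\dots,n$.

\begin{Lem}
Let $\Omega$ be $v_0$ times a product of forms $\heta_{ij0}$ in which each
of $1,\dots,n$ occurs three times. Then
\[
\Delta\int_{C_{n+1}(M)}\Omega=
\sum_{1\le i<j\le n}\int_{I\times\de_{ij}}\Omega.
\]
On $I\times\de_{ij}$ we have $\heta_{ij0}=-\heta_{ji0}=-\eta_{ij}$, and all
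other factors are pulled back from the base.
\label{lem-faces}
\end{Lem}
\begin{proof}
As $\Omega$ is closed, the left side is the sum of its integrals over all
the faces $I\times\de_S$. Expand $\Omega$ into monomials in the
$\heta_{ij}$. On $I\times\de_S$ each monomial is a product of forms
$\eta_e$ times a form from the base. By Prop.\ \ref{prop-push}, the faces
with $|S|\ge3$ contribute zero.

When two of the points $i,j,0$ collide, the two terms of $\heta_{ij0}$
involving the third point cancel. This proves the last statement. It also
shows that on $I\times\de_{0i}$ the three factors containing $i$ give
$\pm\eta_{0i}^3$, while the others come from the base. Integration along the
fiber then yields the factor $v_0\,\pi_0^*p_1$. This is the pullback of a
7-form on $I\times M$, so it is zero.
\end{proof}

For $\Omega=v_0\,\heta_{120}^3$ only $\de_{12}$ remains. By \eqref{orient}
and \eqref{table},
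\begin{equation}
\Delta A_\Theta=\frac14\int_{I\times M\times M}v_0\,\pi_1^*p_1
=-\frac14\int_{I\times M}p_1,
\label{dTheta}
\end{equation}
where the last sign comes from moving $v_0$ past $d\tau$. Together with
\eqref{dcs}, this proves Thm.\ \ref{thm-Theta}.

\section{The higher invariants}
\label{sec-hi}
We recall the graph complex, with the conventions of \cite{BC}.

\begin{Def}
A {\em graph} has vertices $1,\dots,n$ and oriented edges joining distinct
vertices. In linear combinations of graphs, reversing an edge changes the
sign, and relabeling multiplies by the sign of the permutation. An edge is
{\em regular} if no other edge has the same pair of ends. Contracting a
regular edge $e=(ij)$ gives a graph $\Gamma/e$, in which the new vertex is
labeled $\min(i,j)$ and the labels above $\max(i,j)$ drop by one. We put
\[
\delta\Gamma=\sum_{e\text{ regular}}\sigma(e)\,\Gamma/e,\qquad
\sigma(ij)=\begin{cases}(-1)^j&\text{if }i<j,\\
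(-1)^{i+1}&\text{if }i>j.\end{cases}
\]
A {\em cocycle} is a linear combination killed by $\delta$. It is called
connected, or trivalent, if all its terms are. The {\em order} of a
trivalent graph is $\ord\Gamma=n/2$.
\end{Def}

The graph $\Theta$ has three edges from 1 to 2. Up to sign, it is the only
connected trivalent graph with a triple edge, and the only one of order 1.

For any graph $\Gamma$ put
\[
\Omega_\Gamma=v_0\prod_{(ij)\in\Gamma}\heta_{ij0},\qquad
A_\Gamma(M)=\int_{C_{n+1}(M)}\Omega_\Gamma,\qquad
B_\Gamma=\int_{I\times C_{n+1}(M)}\Omega_\Gamma,
\]
the last for a given interpolation. Reversing an edge changes the sign of
$\Omega_\Gamma$, and an odd relabeling reverses the orientation of
$C_{n+1}(M)$. So $A$ and $B$ extend to linear combinations.

\begin{Thm}
Let\/ $\Gamma$ be a connected trivalent cocycle, and let $\phi(\Gamma)$ be
one quarter of the coefficient of\/ $\Theta$ in\/ $\Gamma$. Then
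\[
I_\Gamma(M,f)=A_\Gamma(M)+\phi(\Gamma)\,\cs(M,f)
\]
is an invariant of the framed rational homology 3-sphere $(M,f)$. In
particular $\phi(\Gamma)=0$ if\/ $\ord\Gamma$ is even, and indeed whenever
$\ord\Gamma>1$.
\label{thm-Gamma}
\end{Thm}

This is the main theorem of \cite{BC}, with the constant evaluated. Their
corollary takes the following form.

\begin{Cor}
The number $J_\Gamma(M)=A_\Gamma(M)-4\,\phi(\Gamma)\,A_\Theta(M)$ is an
invariant of the oriented manifold $M$. It equals $A_\Gamma(M)$ if\/
$\ord\Gamma>1$, and $J_\Gamma(S^3)=0$ if\/ $\ord\Gamma$ is odd.
\end{Cor}
\begin{proof}
We have $J_\Theta=0$, so the first two assertions follow from the theorem.
Changing the signs of $v$ and $\heta$ gives data for the oppositely
oriented manifold $-M$. Since $n$ is even and there are $3n/2$ edges,
$A_\Gamma(-M)=(-1)^{\ord\Gamma}A_\Gamma(M)$. Finally, $S^3$ has an
orientation reversing diffeomorphism.
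\end{proof}

\subsection{Proof of Thm.\ \ref{thm-Gamma}}
Join two sets of data by an interpolation, and apply Lemma
\ref{lem-faces} to a single connected trivalent graph other than
$\pm\Theta$. Two vertices $i<j$ are joined by at most two edges. By
\eqref{table}, the face $\de_{ij}$ contributes zero unless there is exactly
one such edge $e$.

If $e=(ij)$, the factor $-\eta_{ij}$ integrates to $-1$, the other factors
form $\Omega_{\Gamma/e}$, and \eqref{orient} supplies the sign
$(-1)^{j+1}$. The contribution is thus
$(-1)^jB_{\Gamma/e}=\sigma(e)\,B_{\Gamma/e}$. If $e=(ji)$, both the
contribution and $\sigma(e)$ change sign. Hence
$\Delta A_\Gamma=B_{\delta\Gamma}$.

Combining this with \eqref{dTheta}, \eqref{dcs} and $\delta\Theta=0$, we
obtain
\[
\Delta A_\Gamma=B_{\delta\Gamma}-\phi(\Gamma)\,\Delta\cs
\]
for every linear combination $\Gamma$ of connected trivalent graphs. For a
cocycle the first term on the right is zero, and Thm.\ \ref{thm-Gamma}
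follows.

\section{Knots in a rational homology 3-sphere}
\label{sec-knots}
Let $K:S^1\to M$ be an imbedding. Its self-linking integral $\sln(K,M)$ is
the integral of $\heta$ over the compactified space of ordered pairs of
distinct points of $K$.

\subsection{Knot invariants}
\begin{Def}
A {\em knot graph} is a graph with a distinguished oriented circle. The
circle carries the {\em external} vertices $1,\dots,m$ in cyclic order,
which divide it into edges called {\em arcs}. The other $s=n-m$ vertices,
and the other edges, are {\em internal}. Signs are as before, with
relabelings required to respect these conventions and only internal edges
reversible. The operator $\delta$ is also as before, except that internal
edges joining two external vertices are not contracted. A graph with
$m\ge2$ is {\em prime} if it stays connected when any two arcs are removed.
\end{Def}

Prime graphs are called connected in \cite{BC}. The only prime trivalent
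graph in which an internal edge joins two neighboring external vertices is,
up to sign, the circle with one chord $(12)$, again denoted by $\Theta$.

Let $\Omega_\Gamma$ be $v_0$ times the product of the $\heta_{ij0}$ over the
internal edges. Define $A_\Gamma(K,M)$ as its integral over the
compactified space of configurations of the points $0,\dots,n$ in which
$1,\dots,m$ lie on $K$ in cyclic order. We give this space $(-1)^s$ times
the product orientation. (The orientation is implicit in \cite{BC}; this is
the one that matches the signs in $\delta$.)

\begin{Thm}
Let\/ $\Gamma$ be a prime trivalent cocycle, and let $-\mu(\Gamma)$ be the
coefficient of\/ $\Theta$ in\/ $\Gamma$. Then
\[
I_\Gamma(K,M)=A_\Gamma(K,M)+\mu(\Gamma)\,\sln(K,M)
\]
is independent of the data and invariant under isotopy of $K$. In
particular $\mu(\Gamma)=0$ whenever $\ord\Gamma>1$.
\label{thm-GammaK}
\end{Thm}

\subsection{Proof of Thm.\ \ref{thm-GammaK}}
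In $v_0\,\heta_{120}$ the terms $v_0\,\heta_{20}$ and $v_0\,\heta_{01}$
vanish by dimension, so $A_\Theta(K,M)=\sln(K,M)$. We may therefore assume
that $\Theta$ does not occur in $\Gamma$.

Choose an interpolation and an isotopy. The isotopy imbeds
$\Sigma=I\times S^1$ in $I\times M$. Again $\Delta A_\Gamma$ is a sum over
faces. If the colliding set $S$ has no external vertex, the face is treated
as in sections \ref{sec-inv} and \ref{sec-hi}. Otherwise $S$ has $q$
elements, among them $m'\ge1$ consecutive external vertices, and the fiber
of the face is $Q_q^{m'}$, with the tangent line to the knot as its axis
\cite{BT}. If $0\in S$, then $v_0$ is pulled back from $\Sigma$ and
vanishes. If $0\notin S$, each internal edge $e$ within $S$ gives
$-\eta_e$, and the other factors come from the base.

Consider the faces with $q=2$. A regular internal edge $e$ with an internal
end contributes $-\sigma(e)\,B_{\Gamma/e}$, where $B$ is now taken over the
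family of spaces defined above. This is the computation of section
\ref{sec-hi}, with an extra sign because $s$ drops by one. For an arc $e$
the fiber is a point, and the argument for \eqref{orient} gives
$-\sigma(e)\,B_{\Gamma/e}$ as well. If $m\ge3$ all arcs are regular, and if
$m=2$ the contributions of the two arcs cancel. So the faces with $q=2$ add
up to $-B_{\delta\Gamma}=0$.

Now let $q\ge3$. Along $\Sigma$ use oriented orthonormal frames whose third
vector is tangent to the knot. The form $\theta^1\theta^2$ on $\Sigma$ is
the same in all such frames, and we can make $\theta^3$ vanish at any given
point. We have
\[
4\pi\eta_e=\omega_e+d\theta\cdot u_e-\theta\cdot du_e.
\]
As $\dim\Sigma=2$, the fiber integral of $\prod\eta_e$ at that point is a
combination, with universal coefficients, of
\[
1,\quad d\theta^3,\quad\theta^1,\quad\theta^2,\quad d\theta^1,\quad
d\theta^2,\quad\theta^1\theta^2.
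\]
The first two coefficients vanish by Lemma \ref{lem-van}, being
proportional to the coefficients of $1$ and $t$ there. The next four
vanish because the half-turn about the axis preserves $\omega_e$ and $z_e$
and reverses the horizontal part of $u_e$. Only a constant multiple of
$\theta^1\theta^2$ is left.

If $e_0$ internal edges leave $S$, then $\prod\eta_e$ has degree
$3q-2m'-e_0$, while the fiber has dimension $3q-2m'-2$. So a 2-form arises
only for $e_0=0$, and then $S=\{1,\dots,n\}$ because the graph is prime.
Integrating $v_0$, we obtain
\[
\Delta A_\Gamma=b(\Gamma)\int_\Sigma\theta^1\theta^2
\]
with a universal constant $b(\Gamma)$.

The left side depends only on the knots and the data at $\tau=0,1$. By
Prop.\ \ref{prop-heta}, however, the interpolating connection is arbitrary,
and by altering it near an interior point of $\Sigma$ we can change the
integral on the right. Hence $b(\Gamma)=0$, which proves
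Thm.\ \ref{thm-GammaK}.

\end{document}
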